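\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{center}{\bf\Large The endpoint boundary weak Harnack inequality\\[1mm] for elliptic PDE in divergence form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

{\small\noindent{\bf Abstract.} Let $u\ge0$ be a supersolution of a uniformly elliptic equation in divergence form, and let $d$ be the distance to the boundary. We bound the weak $L^1$ norms of $u/d$ and $Du$ by the infimum of $u/d$. This brings an inequality of Rend\'on, Sirakov and Soares to its sharp endpoint, and answers their question about the best exponent. The coefficients need only satisfy a Dini condition in the mean, on balls centered at the boundary. For arbitrary measurable coefficients, we show that the endpoint inequality holds exactly when both the operator and its adjoint satisfy the Hopf--Oleinik lemma. We also prove Krylov's boundary gradient estimate under Dini mean oscillation, as conjectured by the same authors.}

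\section{Introduction}

This paper concerns the size, up to the boundary, of nonnegative supersolutions for the operator
\begin{equation}\label{op}
\cL u=-\dv(A(x)Du+\beta(x)u)+b(x)\cdot Du+c(x)u
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. The matrix $A$ need not be symmetric. The adjoint $\cL^*$ is obtained by transposing $A$ and exchanging $b$ with $\beta$. We fix $q\in(n,\infty)$ and write
\begin{gather*}
d(x)=\mathrm{dist}(x,\R^n\setminus\Omega),\qquad W_x=B_{d(x)/2}(x),\qquad [h]_p(x)=\Big(\fint_{W_x}|h|^p\Big)^{1/p},\\
\kappa=d\,[b]_q+d\,[\beta]_q+d^2[c]_{q/2}.
\end{gather*}
Our standing hypotheses are that, for some $0<\lambda\le\Lambda$,
$$
\begin{array}{ll}
(H1)& A \mbox{ is measurable},\quad |A|\le\Lambda,\quad Az\cdot z\ge\lambda|z|^2\ \mbox{ for all }z\in\R^n,\\[1mm]
(H2)& \kappa\le\Lambda\ \mbox{ in }\Omega.
\end{array}
$$
Inequalities $\cL u\ge f+\dv g$ and $\cL u\le f+\dv g$ are understood in the weak sense, for $u\in H^1_{\rm loc}$. For $E\subset\R^n$ we put $E^+=E\cap\Omega$ and $E^0=E\cap\partial\Omega$.

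The weak Harnack inequality of De Giorgi and Moser bounds an integral norm of a nonnegative supersolution by its infimum, on interior balls. Rend\'on, Sirakov and Soares \cite[Theorem 1.1]{RSS} proved a version for balls centered on $\partial\Omega$: if $u\ge0$ and $\cL u\ge f+\dv g$ in $B_{2R}^+$, then
\begin{equation}\label{old}
\Big(\int_{B_R^+}\Big(\frac ud\Big)^{\varepsilon}\Big)^{1/\varepsilon}\le C\Big(\inf_{B_R^+}\frac ud+k\Big).
\end{equation}
Here $k$ is a norm of $(f,g)$, and $\varepsilon>0$ is a small number which depends on the operator. They assume that $\partial\Omega$ is $C^{1,Dini}$ and that, near $\partial\Omega$, the functions $A,\beta,g$ have Dini mean oscillation (DMO) and $b,c,f\in L^q$. They leave open the optimal value of $\varepsilon$.

Our first theorem solves this problem, under weaker hypotheses. Let $U$ be an open set. The differential inequalities will be posed in $U^+$, and $b,\beta,c,f,g$ are set equal to zero outside $U^+$. Fix $d_0\in(0,1]$. We call a pair $(\xi,r)$ \emph{admissible} if $\xi\in\partial\Omega$, $r\le d_0$ is dyadic (an integer power of $2$), and $B_r(\xi)\subset U$. The mean of $h$ over $B_r^+(\xi)$ is denoted by $h_{\xi,r}$.\smallskip

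\noindent{\it (H3) $\Omega$ is Lipschitz. For each admissible pair there are a unit vector $\nu_{\xi,r}$ and a number $\theta(\xi,r)\ge0$ such that
$$
\{x\in B_r(\xi):(x-\xi)\cdot\nu_{\xi,r}>r\,\theta(\xi,r)\}\subset\Omega,\qquad|\nu_{\xi,r}-\nu_{\xi,r/2}|\le\theta(\xi,r),
$$
and, for some nondecreasing function $\sigma$ with $\sigma(0+)=0$,
$$
\sum_{i\ge0}\omega(\xi,2^{-i}r)\le\sigma(r),\qquad\mbox{where}\quad\omega(\xi,r)=\theta(\xi,r)+\fint_{B_r^+(\xi)}\big(|A-A_{\xi,r}|+\kappa\big).
$$}
Only balls centered on $\partial\Omega$ appear in (H3), and the Dini condition on the domain is one-sided. To measure the right-hand side we set
$$
\eta(\xi,r)=\fint_{B_r^+(\xi)}\big(|g-g_{\xi,r}|+d\,[f]_{q/2}\big),\qquad\Sigma(t)=\sup\sum_{i\ge0}\eta(\xi,2^{-i}r),
$$
the supremum being over admissible pairs with $r\le t$, and
$$
k=\sup_\Omega\big(d\,[f]_{q/2}+[g]_q\big)+\|g\|_{L^\infty(\{0<d<d_0\})}+\Sigma(d_0).
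$$
We always suppose $k<\infty$. All these conditions follow from those of \cite{RSS}; see Section~\ref{comments}. Recall that $\|h\|_{L^{p,\infty}(E)}=\sup_{t>0}t\,|\{x\in E:|h(x)|>t\}|^{1/p}$. A portion of $\partial\Omega$ is called $C^{1,DMO}$ if it is locally the graph of a $C^1$ function whose gradient has Dini mean oscillation.

\begin{thm}\label{main}
Let $V\Subset U$ be open sets, with $U^+$ connected and $V^+\neq\emptyset$.

1) Assume (H1)--(H3). If $u\ge0$ and $\cL u\ge f+\dv g$ in $U^+$, then
\begin{equation}\label{new}
\Big\|\frac ud\Big\|_{L^{1,\infty}(V^+)}+\|Du\|_{L^{1,\infty}(V^+)}+\|u\|_{L^{\frac n{n-1},\infty}(V^+)}\le C\Big(\inf_{V^+}\frac ud+k\Big).
\end{equation}
In particular \eqref{old} holds for every $\varepsilon\in(0,1)$, with a constant depending also on $\varepsilon$.

2) Let $\cL^{(1)},\cL^{(2)}$ satisfy (H1)--(H3), and let $U^0$ be $C^{1,DMO}$. Suppose $u\in H^1(U^+)$,
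\begin{equation}\label{two}
\cL^{(1)}u\le f^{(1)}+\dv g^{(1)},\quad\cL^{(2)}u\ge f^{(2)}+\dv g^{(2)}\ \mbox{ in }U^+,\qquad u=0\ \mbox{ on }U^0,
\end{equation}
and $u\ge0$. Then
\begin{equation}\label{full}
\sup_{V^+}\frac ud\le C\Big(\inf_{V^+}\frac ud+k^{(1)}+k^{(2)}\Big).
\end{equation}

The constants depend only on $n,\lambda,\Lambda,q,\sigma,d_0,\Omega,U,V$. The choice $V\supset\overline\Omega$ is allowed, and gives both estimates in the whole of $\Omega$.
\end{thm}

None of the three spaces in \eqref{new} can be replaced by a smaller Lorentz space, and \eqref{old} is false for $\varepsilon=1$, already for the Laplacian in a half-ball.

Inequality \eqref{old} originates in the work of Sirakov \cite{S1} on non-divergence equations. In \cite{S2} he reached every $\varepsilon<1$, and obtained global integrability of the gradient, for operators regular enough to be written in both forms. For H\"older coefficients, Sirakov and Souplet \cite{SS} recently found the sharp dependence of $C$ on the coefficients and the domain, a question we do not address. Their exponent is again an unspecified $\varepsilon>0$. For the Laplacian, the role of weak $L^1$ is classical: Sj\"ogren \cite{Sj} characterized Poisson integrals and Green potentials by the condition $u/d\in L^{1,\infty}$. As far as we know, even the range $\varepsilon<1$ is new for $-\dv(ADu)\ge0$ with $A\in C^\alpha$.

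We say that $\cL$ satisfies the \emph{boundary point principle} (BPP) in $\Omega$ if $\inf_\Omega(u/d)>0$ whenever $u\ge0$, $u\not\equiv0$ and $\cL u\ge0$ in $\Omega$. This is the Hopf--Oleinik lemma, whose history can be found in \cite{AN2}. The BPP of \cite{RSS} was extended to $C^{1,DMO}$ domains in \cite{DJV}. Dong and Jeon \cite{DJ} gave lower bounds for solutions when $A\in VMO$, in terms of $L^p$ mean oscillations with $p>1$. Hara \cite{Ha} compares supersolutions with positive solutions, rather than with $d$, in uniform domains. The BPP contained in Theorem~\ref{main} requires neither continuity nor vanishing mean oscillation of $A$.

Our second result identifies exactly what is needed for \eqref{new}. It uses no regularity of $A$. Of the domain it asks only Hardy's inequality
\begin{equation}\label{hardy}
\int_\Omega\frac{v^2}{d^2}\le C_H\int_\Omega|Dv|^2,\qquad v\in H^1_0(\Omega),
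\end{equation}
which holds, for instance, in Lipschitz domains and in simply connected planar domains \cite{An}. The bilinear form of $\cL$ is
$$
\cB(v,\varphi)=\int(ADv+\beta v)\cdot D\varphi+(b\cdot Dv+cv)\varphi .
$$

\begin{thm}\label{char}
Assume (H1), (H2) and \eqref{hardy}, and let $\cB$ be coercive on $H^1_0(\Omega)$ (as it is if $b=\beta=0$, $c\ge0$). The following are equivalent.
\begin{itemize}
\item[(i)] Both $\cL$ and $\cL^*$ satisfy the BPP in $\Omega$.
\item[(ii)] There is $C$ such that $\|u/d\|_{L^{1,\infty}(\Omega)}\le C\inf_\Omega(u/d)$ whenever $u\ge0$, $\cL u\ge0$ in $\Omega$.
\item[(iii)] There is $C$ such that all these $u$ satisfy \eqref{new}, with $V^+=\Omega$ and $k=0$.
\end{itemize}
\end{thm}

For self-adjoint operators, the qualitative Hopf--Oleinik lemma therefore implies its own sharpest quantitative form. In general the condition on $\cL^*$ cannot be omitted, as an example in Section~\ref{comments} shows.

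The small exponent in \cite{S1,RSS} comes from iterating a growth lemma along a cube decomposition. We replace this iteration by one obstacle problem, whose obstacle is built from $u$ and a solution of the adjoint equation. The energy of its solution is bounded from above by duality, and from below by \eqref{hardy}. The use of Hardy's inequality to bound a Green energy from below is due, for the Laplacian, to Aikawa \cite{Ai}. To obtain the BPP under (H3) we cannot rely on the $C^1$ estimates of \cite{DEK}, as \cite{RSS} does, because solutions need not be locally Lipschitz. We use instead a one-sided iteration of Campanato--Caffarelli type in $L^1$. The duality trick of Aubin and Nitsche makes the error in each step of order $\omega$, where the energy estimate gives only $\omega^{1/2}$.

Our last result is an application to the boundary gradient estimate of Krylov \cite{Kr}. It was proved for divergence operators with H\"older coefficients in \cite[Theorem 1.2]{RSS}, and its extension to DMO coefficients was conjectured in Section 2 of that paper.

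\begin{thm}\label{kryl}
Let $\cL^{(1)},\cL^{(2)}$ satisfy (H1)--(H3), let $U^0$ be $C^{1,DMO}$, and let $u\in H^1(U^+)$ satisfy \eqref{two}, where $\Sigma^{(1)}(0+)=\Sigma^{(2)}(0+)=0$. Then there is a continuous function $G$ on $U^0$ such that, for every open $V\Subset U$,
$$
|u(x)-G(\xi)\,d(x)|\le\tilde\sigma(|x-\xi|)\,d(x)\qquad\mbox{for }\xi\in V^0\mbox{ and a.e. }x\in V^+ .
$$
The modulus of continuity $\tilde\sigma$ depends only on the quantities listed in Theorem~\ref{main}, on $\Sigma^{(1)},\Sigma^{(2)}$, and on a bound for $\|u\|_{L^1(U^+)}+k^{(1)}+k^{(2)}$.
\end{thm}

Thus $u$ has a continuous gradient along $U^0$, equal to $G$ times the inner normal. Under the hypotheses of \cite[Theorem 1.1]{RSS} one may also prescribe boundary values $\varphi\in C^1$ with $D\varphi$ of Dini mean oscillation. Indeed, $b\cdot D\varphi+c\varphi$ is then in $L^q$ and $AD\varphi+\beta\varphi$ is DMO, so the theorem applies to $u-\varphi$.

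Section~\ref{comments} discusses the hypotheses and the sharpness of the results. The proofs are in Section~\ref{proofs}.

\section{Further comments}\label{comments}

Recall that $h$ is DMO if $\int_0\varrho_h(t)\,dt/t<\infty$, where $\varrho_h(t)$ is the supremum of the $L^1$ mean oscillation of $h$ over \emph{all} balls of radius $t$, intersected with its domain. This implies the condition on $A$ in (H3). The geometric condition holds, with $\nu_{\xi,r}$ independent of $r$, if every boundary point can be touched from inside by a fixed $C^{1,Dini}$ paraboloid. We let the normals turn with the scale, as is done for non-divergence equations in \cite{LXZ}. If $b,\beta\in L^q$ and $c\in L^{q/2}$, then $\kappa\le Cd^{1-n/q}$. Similarly $d\,[f]_{q/2}\le Cd^{1-n/q}\|f\|_{L^q}$, so that
$$
k\le C\Big(\|f\|_{L^q(U^+)}+\|g\|_{L^\infty(U^+)}+\int_0^1\varrho_g(t)\frac{dt}t\Big).
$$
Away from $\partial\Omega$, only the $L^{q/2}$ norm of $f$ and the $L^q$ norm of $g$ enter $k$. Hence, after decreasing $q$ if necessary, Theorem~\ref{main} contains all three parts of \cite[Theorem 1.1]{RSS}.

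Much rougher coefficients are allowed. Let $\varrho$ be nondecreasing with $\int_0\varrho(t)\,dt/t<\infty$. We may take $A=(1+\chi_S)I$, where $S$ is any measurable set such that $|S\cap B_r(\xi)|\le\varrho(r)r^n$ for $\xi\in\partial\Omega$. Such an $A$ can be discontinuous at every boundary point. We may also take
$$
|b|+|\beta|+|f|\le\varrho(d)/d,\qquad|c|\le\varrho(d)/d^2,
$$
with no sign condition. Some Dini-type restriction is unavoidable, since the BPP can fail for continuous $A$ and in $C^1$ domains \cite{AN2}. Like \cite{RSS}, we require $b\in L^q_{\rm loc}$, so we do not cover all the Kato-type drifts for which the qualitative BPP is proved in \cite{AN1}.\medskip

The sharpness of \eqref{new} is seen on the harmonic function $u=x_n|x|^{-n}$ in a half-ball. In the cone $\{x_n>|x|/2\}$, both $u/d$ and $|Du|$ are comparable to $|x|^{-n}$ near the origin, and $u$ is comparable to $|x|^{1-n}$.

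The next example, in the spirit of the non-symmetric examples of \cite{KKPT}, shows that the adjoint matters. Let $\Omega\subset B_1\cap\{x_2>0\}$ be a smooth planar domain which coincides with the half-plane near $0$. In polar coordinates $(r,\vartheta)$, and for $\alpha\in(0,1)$, set
$$
A=\begin{pmatrix}1&a\vartheta\\-a\vartheta&1\end{pmatrix},\quad a=\alpha-\frac1\alpha,\qquad\mbox{so that}\quad\cL=-\dv(AD\,\cdot)=-\Delta+\frac ar\,\partial_r .
$$
Both $r^\alpha\sin\vartheta$ and $r^{-1/\alpha}\sin\vartheta$ are solutions. The operator satisfies the BPP. Away from $0$ this is the classical lemma, and near $0$ it follows by comparison with the $H^1$ function $r^\alpha\sin\vartheta\ge x_2$. However, for $u=r^{-1/\alpha}\sin\vartheta$ the function $(u/d)^\varepsilon$ is not integrable when $\varepsilon\ge2\alpha/(1+\alpha)$. So the BPP for $\cL$ alone yields no exponent in \eqref{old} that is valid for all operators.

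\section{Proofs}\label{proofs}

\subsection{Preliminaries}

We write $C$ and $c_0$ for positive constants, which may change from line to line. Suprema and infima are essential. The space $H^1_0(\cO)$ is normed by $\|Dv\|_2$, and its elements are extended by zero. We put $s=2q/(q-2)$, so that $2<s<2n/(n-2)_+$.\medskip

\noindent{\it Interior estimates.} Let $B=B_\rho(y)$ with $\rho\le d(y)/8$, and set
$$
K(B)=\rho\Big(\fint_{4B}|f|^{q/2}\Big)^{2/q}+\inf_{g_0\in\R^n}\Big(\fint_{4B}|g-g_0|^q\Big)^{1/q}.
$$
Note that $K(B)\le Ck$ if $\rho\ge c_0d(y)$. When $B$ is rescaled to unit size, (H2) bounds the norms of $b,\beta$ in $L^q(4B)$ and of $c$ in $L^{q/2}(4B)$. We may therefore use the weak Harnack inequality and the local maximum principle (\cite[Theorems 8.17, 8.18 and the end of Section 8.10]{GT}, \cite{Tr}). They state that if $u\ge0$, $\cL u\ge f+\dv g$ and $\cL w\le f+\dv g$ in $4B$, then
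\begin{align}
\Big(\fint_{2B}u^p\Big)^{1/p}&\le C\big(\inf_Bu+\rho K(B)\big),\qquad1\le p<\frac n{(n-2)_+},\label{whi}\\
\sup_Bw&\le C\Big(\fint_{2B}w_++\rho K(B)\Big),\label{lmp}
\end{align}
with $C=C(n,\lambda,\Lambda,q,p)$. Our first lemma reduces \eqref{new} to a bound for its first term.

\begin{lem}\label{transfer}
Assume (H1), (H2), and let $V\Subset V'\Subset U$. If $u\ge0$ and $\cL u\ge f+\dv g$ in $U^+$, then
$$
\|Du\|_{L^{1,\infty}(V^+)}+\|u\|_{L^{\frac n{n-1},\infty}(V^+)}\le CN,\qquad N:=\|u/d\|_{L^{1,\infty}(V'^+)}+k .
$$
\end{lem}

\begin{proof}
We first recall why, in the setting of \eqref{whi}, there is $p>1$ such that
\begin{equation}\label{grad}
\rho\Big(\fint_B|Du|^p\Big)^{1/p}\le C\big(\inf_Bu+\rho K(B)\big).
\end{equation}
Scale to $\rho=1$, subtract the optimal $g_0$ from $g$, and let $\bar u=u+K'$ with $K'>K(B)$. Then $\bar u$ is a supersolution of the homogeneous equation in which $\beta,c$ are replaced by $\bar\beta=(\beta u+g)/\bar u$ and $\bar c=(cu-f)/\bar u$. These are bounded in $L^q(4B)$ and $L^{q/2}(4B)$ respectively. Choose $p\in(1,2)$ and $\delta\in(0,1)$ with $(1+\delta)p/(2-p)\le s/2$. Testing with $\zeta^2\bar u^{-\delta}$, where $\zeta$ is a cut-off function, and using \eqref{whi} with exponent $s/2$, we get
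$$
\int_B\bar u^{-1-\delta}|Du|^2\le C\int_{2B}(1+|b|^2+|\bar\beta|^2+|\bar c|)\,\bar u^{1-\delta}\le C(\inf_B\bar u)^{1-\delta}.
$$
By H\"older's inequality and \eqref{whi} again,
$$
\int_B|Du|^p\le\Big(\int_B\bar u^{-1-\delta}|Du|^2\Big)^{p/2}\Big(\int_B\bar u^{\frac{(1+\delta)p}{2-p}}\Big)^{1-p/2}\le C(\inf_B\bar u)^p,
$$
which is \eqref{grad}.

Now cover $V^+$ by balls $B_i=B_{\rho_i}(y_i)$ of bounded overlap, with $\rho_i=c_0d(y_i)\le d(y_i)/8$ and $4B_i\subset V'^+$. Put $a_i=\rho_i^{-1}\inf_{B_i}u+k$. Since $a_i\le C(u/d+k)$ in $B_i$,
\begin{equation}\label{count}
\sum_{a_i>t}|B_i|\le CN/t\qquad\mbox{for all }t>0.
\end{equation}
By \eqref{grad} and Chebyshev's inequality,
$$
|\{|Du|>t\}\cap V^+|\le\sum_{a_i>t}|B_i|+Ct^{-p}\sum_{a_i\le t}a_i^p|B_i|\le CN/t .
$$
In the last step we applied \eqref{count} to each range $2^{-j-1}t<a_i\le2^{-j}t$, and used $p>1$.

Next, \eqref{count} gives $a_i\rho_i^n\le CN$. Hence $a_i':=\rho_ia_i\le CN^{1/n}a_i^{1-1/n}$, and so $\sum_{a_i'>t}|B_i|\le C(N/t)^{n/(n-1)}$. The bound for $u$ follows from the same splitting, with $a_i'$ in place of $a_i$, and with \eqref{whi} for some $p>n/(n-1)$ in place of \eqref{grad}.
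\end{proof}

\noindent{\it The bilinear form.} Assume (H1), (H2) and \eqref{hardy}. By Fubini's theorem, $\int_\Omega|h|$ and $\int_\Omega[h]_1$ are comparable, with constants depending on $n$. For $v\in H^1_0(\Omega)$ let
$$
\cN v=[Dv]_2+[v]_s/d .
$$
Sobolev's inequality in $W_x$ gives $\cN v\le C([Dv]_2+[v/d]_2)$. Therefore
\begin{equation}\label{N}
\|\cN v\|_2\le C\|Dv\|_2,\qquad\|\cN v\|_\infty\le C\|Dv\|_\infty,
\end{equation}
the second bound being for Lipschitz functions which vanish outside $\Omega$. If $\xi\in\partial\Omega$ and $v=0$ outside $B_r(\xi)$, then $\cN v=0$ outside $B_{2r}(\xi)$. Since $1/q+1/s=1/2$, H\"older's inequality in each $W_x$ yields
\begin{equation}\label{lot}
\begin{gathered}
\int|\beta||v||D\varphi|+|b||Dv||\varphi|+|c||v||\varphi|\le C\int\kappa\,\cN v\,\cN\varphi,\\
\big\|(|b|+|\beta|)\varphi\big\|_2\le C\|\kappa\,\cN\varphi\|_2,\qquad\int|f\varphi|\le C\int d\,[f]_{q/2}\,\cN\varphi .
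\end{gathered}
\end{equation}
In particular, $\cB$ is bounded on $H^1_0(\Omega)$ and $\|f+\dv g\|_{H^{-1}(\Omega)}\le Ck$. The constants in \eqref{N} and \eqref{lot} do not change when $\Omega$ is dilated.\medskip

\noindent{\it Consequences of (H3).} Whenever (H3) is assumed, the boundary points we consider lie in a fixed compact subset of $U$, and the radii $r$ are dyadic and at most $r_0$. The number $r_0$ depends only on the quantities listed in Theorem~\ref{main}, and will be decreased finitely many times. In particular all pairs below are admissible, and all values of $\sigma$ which occur are small.

Set $\ell_r(x)=(x-\xi)\cdot\nu_{\xi,r}-r\theta(\xi,r)$. Then
\begin{equation}\label{dl}
d(x)\ge\min\{\ell_r(x),\,r-|x-\xi|\}.
\end{equation}
Hence $\ell_r\ge r/4$ and $d\ge r/4$ in the ball $P(\xi,r):=B_{r/8}(\xi+\frac r2\nu_{\xi,r})$.

By the \emph{flat case} we mean that $U^+=U\cap\{x_n>0\}$ and that we have chosen $\nu_{\xi,r}=e_n$, $\theta=0$. Then $\ell_r=d=x_n$ in the sets we consider. When not working in the flat case we add $r$ to $\theta(\xi,r)$ and $2r$ to $\sigma(r)$, which ensures that
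\begin{equation}\label{strict}
B_r(\xi)\cap\{\ell_r\ge0\}\subset\Omega .
\end{equation}

Let $y\in\Omega$, let $\xi$ be a nearest boundary point, and let $r\in[2d(y),4d(y))$ be dyadic. If $(\xi,r)$ is admissible, then at the point $y$
\begin{equation}\label{small}
\kappa+[A-A_{\xi,r}]_q^q\le C\sigma(r),\qquad d\,[f]_{q/2}\le C\Sigma(r),\qquad[g-g_{\xi,r}]_q^q\le Ck^{q-1}\Sigma(r).
\end{equation}
For $A$ and $g$ this holds because $W_y\subset B_r^+(\xi)$, where $|A|\le\Lambda$ and $|g|\le k$. For $\kappa$, cover $W_y$ by a bounded number of balls of radius $d(y)/8$ centered in $W_y$. Each of them is contained in $W_x$ for all $x$ within $d(y)/32$ of its center. Averaging over these $x$ gives $\kappa(y)\le C\fint_{B_{d(y)}(y)}\kappa\le C\omega(\xi,r)$. The same argument applies to $f$.

Since $\Omega$ is Lipschitz, there is a dyadic $M\ge8$ with the following property. For each $\delta\in(0,1)$ the set
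$$
T_\delta(\xi,r)=B_{2r}(\xi)\cap\{d>\delta r\}
$$
is covered by at most $C_\delta$ balls $B=B_{d(y)/8}(y)$ whose union is connected, with $d(y)\ge r/C_\delta$ and $4B\subset B_{Mr/2}(\xi)$. Suppose $u\ge0$ and $\cL u\ge f+\dv g$ in $B^+_{Mr/2}(\xi)$, and $K(B)\le K_0$ for these balls. Applying \eqref{whi} along chains of intersecting balls, we obtain
\begin{equation}\label{chain}
r^{-n}\int_{T_\delta(\xi,r)}u\le C_\delta\Big(\inf_{T_\delta(\xi,r)}u+rK_0\Big).
\end{equation}
Finally, \eqref{N}, \eqref{lot} and \eqref{small} show that, for $r_0$ small,
\begin{equation}\label{coer}
\cB(v,v)\ge\tfrac\lambda2\|Dv\|_2^2,\qquad v\in H^1_0(B^+_{Mr}(\xi)).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

The endpoint exponent comes from the following lemma, which does not use (H3).

\begin{lem}\label{obst}
Assume (H1), (H2) and \eqref{hardy}. Let $\cO\subset\Omega$ be an open set such that $\cB$ is coercive on $H^1_0(\cO)$. Let $B\Subset\cO$ be a ball, and let $\phi^*\in H^1_0(\cO)$ solve $\cL^*\phi^*=\chi_B$. Then $\phi^*\ge0$. If $u\ge0$ and $\cL u\ge F$ in $\cO$, with $F\in H^{-1}(\cO)$, then for every $t>0$
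\begin{equation}\label{trunc}
\int_\cO\frac{\min\{u,t\phi^*\}^2}{d^2}\le C\Big(t\int_Bu+t\|F\|_{H^{-1}}+\|F\|_{H^{-1}}^2\Big).
\end{equation}
Here $C$ depends only on $n,\Lambda,q,\Omega$ and the coercivity constant.
\end{lem}

\begin{proof}
Exhaust $\cO$ by an increasing sequence of open sets with $B\Subset\cO_j\Subset\cO$. Let $\phi_j\in H^1_0(\cO_j)$ satisfy $\cB(v,\phi_j)=\int_Bv$ for all $v\in H^1_0(\cO_j)$. Testing with the negative part of $\phi_j$ shows that $\phi_j\ge0$. Also $\|D\phi_j\|_2\le C$. The $\phi_j$ are Galerkin approximations of $\phi^*$, so they converge to it in $H^1_0(\cO)$.

The closed convex set $\mathcal K=\{v\in H^1_0(\cO_j):v\ge\min\{u,t\phi_j\}\}$ contains $t\phi_j$. By Stampacchia's theorem for bounded coercive forms, which need not be symmetric \cite[Chapter II, Theorem 2.1]{KS}, there is $z\in\mathcal K$ such that
\begin{equation}\label{vi}
\cB(z,z-v)\le\langle F,z-v\rangle\qquad\mbox{for all }v\in\mathcal K.
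\end{equation}
We claim that $z\le u$. The function $\psi=(z-u)_+\in H^1(\cO_j)$ satisfies $0\le\psi\le z$, so it belongs to $H^1_0(\cO_j)$. Moreover $z-\psi=\min\{z,u\}\in\mathcal K$. Hence $\cB(z,\psi)\le\langle F,\psi\rangle\le\cB(u,\psi)$. It follows that $\cB(\psi,\psi)=\cB(z-u,\psi)\le0$, and $\psi=0$.

Now take $v=t\phi_j$ in \eqref{vi}. Since $\cB(z,\phi_j)=\int_Bz\le\int_Bu$, we find
$$
\cB(z,z)\le t\int_Bu+\|F\|_{H^{-1}}\big(\|Dz\|_2+Ct\big).
$$
By coercivity and \eqref{hardy}, $\int z^2/d^2$ is bounded by the right-hand side of \eqref{trunc}. As $z\ge\min\{u,t\phi_j\}\ge0$, Fatou's lemma finishes the proof.
\end{proof}

To make use of \eqref{trunc} we need $\phi^*\ge c_0d$. The next lemma shows that a one-sided linear bound, valid in the mean at one scale, persists at all smaller scales. For a function $w$ and a fixed boundary point $\xi$ put
$$
E(r,m)=r^{-n-1}\int_{B_r^+(\xi)}(w-m\ell_r)_+ .
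$$

\begin{lem}\label{iter}
Assume (H1)--(H3). There are a dyadic $\tau\le1/32$ and constants $r_0,C$ such that the following holds for $r\le r_0$. Let $\cL w\le f+\dv g$ in $B_r^+(\xi)$, and suppose that either
\begin{itemize}
\item[(a)] $w\le0$ and $m\le0$; or
\item[(b)] we are in the flat case, $w\in H^1(B_r^+(\xi))$, $w=0$ on $B^0_r(\xi)$, and $m\in\R$.
\end{itemize}
Then for each $j\ge0$ there is $m_j\in\R$ such that, with $r_j=\tau^jr$,
$$
|m_j-m|+E(r_j,m_j)\le C\big(E(r,m)+(|m|+k)\sigma(r)+\Sigma(r)\big).
$$
\end{lem}

\begin{proof}
In Steps 1--3 we pass from $r$ to $\tau r$. Replace $w$ by $w(\xi+rx)/r$, and rescale the domain and the equation accordingly. The quantities $\kappa$, $d\,[f]_{q/2}$, $\omega$, $\eta$, $E$ are invariant, so we may take $\xi=0$, $r=1$. We write $\omega,\eta,\theta,\nu,\ell$ for the objects attached to this pair, and set
$$
E=E(1,m),\qquad e=(|m|+k)\omega+\eta .
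$$
We may assume $\theta\le\tau\le1/32$. Consider the half-balls
$$
H=B_{1/4}(\theta\nu)\cap\{\ell>0\},\qquad H'=B_{1/8}(\theta\nu)\cap\{\ell>0\},
$$
which lie in $B_{1/2}^+$. By \eqref{dl}, $\ell$ agrees in $H$ with $\min\{\ell_+,d\}$, a $1$-Lipschitz function which vanishes outside $\Omega$. Also $w$ agrees in $H$ with an element of $H^1_0(\Omega)$, obtained by a cut-off; in case (a) this uses \eqref{strict}. As $\cB$ is bounded, all nonnegative elements of $H^1_0(H)$ can be used as test functions.

Let $\cB_0(v,\varphi)=\int A_{0,1}Dv\cdot D\varphi$ and $\cR=\cB-\cB_0$. The function $|A-A_{0,1}|+\kappa$ is bounded, and its norm in $L^1(B_1^+)$ is at most $C\omega$. Its norm in $L^2(B_1^+)$ is then at most $C\omega^{1/2}$. By \eqref{N} and \eqref{lot}, for $v\in H^1_0(\Omega)$ and $\varphi\in H^1_0(H)$,
\begin{equation}\label{R}
|\cR(v,\varphi)|\le C\min\big\{\omega\|Dv\|_\infty\|D\varphi\|_\infty,\ \omega^{\frac12}\|Dv\|_\infty\|D\varphi\|_2,\ \omega^{\frac12}\|Dv\|_2\|D\varphi\|_\infty\big\}.
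\end{equation}

We shall also use the following fact. If $\tilde H$ is $H$ or $H'$, and $h\in H^1_0(\tilde H)$, there is $\varphi\in H^1_0(\tilde H)$ with
\begin{equation}\label{dual}
\|h\|_1=\cB_0(h,\varphi),\qquad\|D\varphi\|_\infty\le C .
\end{equation}
Indeed, let $\varphi$ solve $-\dv(A_{0,1}^TD\varphi)=\operatorname{sign}h$ in $\tilde H$. If $t$ is the distance to a supporting hyperplane of the convex set $\tilde H$, the comparison principle gives $|\varphi|\le t(1-t)/(2\lambda)$. So $|\varphi|\le C\,\mathrm{dist}(\cdot,\partial\tilde H)$, and the interior gradient estimate for constant coefficients gives \eqref{dual}.\smallskip

\noindent{\it Step 1. Removing the right-hand side.} Let $F=f+\dv g-m\cL\ell$ in $H$. Constant vector fields are divergence free, so for $\varphi\in H^1_0(H)$
$$
\langle F,\varphi\rangle=\int\big(f\varphi-(g-g_{0,1})\cdot D\varphi\big)-m\cR(\ell,\varphi).
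$$
In $B_1^+$ the function $|g-g_{0,1}|+d\,[f]_{q/2}$ is at most $3k$, and its integral is at most $C\eta$. Thus \eqref{N}, \eqref{lot} and \eqref{R} give
$$
|\langle F,\varphi\rangle|\le C(|m|\omega+\eta)\|D\varphi\|_\infty,\qquad|\langle F,\varphi\rangle|\le C\big(|m|\omega^{\frac12}+(k\eta)^{\frac12}\big)\|D\varphi\|_2 .
$$
By \eqref{coer} there is $h\in H^1_0(H)$ with $\cL h=F$ in $H$, and $\|Dh\|_2\le C(|m|\omega^{1/2}+(k\eta)^{1/2})$. Taking $\varphi$ from \eqref{dual}, we obtain
\begin{equation}\label{h}
\|h\|_1=\langle F,\varphi\rangle-\cR(h,\varphi)\le C\big(|m|\omega+\eta+\omega^{\frac12}\|Dh\|_2\big)\le Ce .
\end{equation}

\noindent{\it Step 2. An energy bound.} The function $\psi=w-m\ell-h$ satisfies $\cL\psi\le0$ in $H$. Its positive part $v=\psi_+$ has zero trace on the flat face of $H$, and
$$
X:=\|v\|_{L^1(H)}\le E+Ce .
$$
Let $\zeta_0\in C_c^\infty(B_{1/4}(\theta\nu))$ satisfy $0\le\zeta_0\le1$ and $\zeta_0=1$ in $B_{1/8}(\theta\nu)$. Put $\zeta=\zeta_0^{1+q/2}$ and $\bar v=\zeta v\in H^1_0(H)$. We have $\cB(v,\zeta^2v)=\cB(\psi,\zeta^2v)\le0$. Expanding the products and using \eqref{coer}, we get
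$$
\tfrac\lambda2\|D\bar v\|_2^2\le\cB(\bar v,\bar v)-\cB(v,\zeta^2v)\le C\|vD\zeta\|_2\big(\|D\bar v\|_2+\|vD\zeta\|_2+\|(|b|+|\beta|)\bar v\|_2\big).
$$
By \eqref{N}, \eqref{lot} and then H\"older's inequality,
$$
\|D\bar v\|_2\le C\|vD\zeta\|_2\le C\|\zeta_0^{q/2}v\|_2\le C\|\bar v\|_s^{\frac q{q+2}}X^{\frac2{q+2}} .
$$
Sobolev's inequality now gives $\|D\bar v\|_2\le CX$.\smallskip

\noindent{\it Step 3. The new slope.} Let $v_1,v_0\in\bar v+H^1_0(H')$ satisfy $\cB(v_1,\varphi)=\cB_0(v_0,\varphi)=0$ for all $\varphi\in H^1_0(H')$. Then $\|Dv_1\|_2+\|Dv_0\|_2\le CX$. In $H'$ we have $\psi-v_1\le\bar v-v_1$, so $(\psi-v_1)_+\in H^1_0(H')$. Testing with this function shows that $\psi\le v_1$ in $H'$. With $\varphi$ given by \eqref{dual} for $v_1-v_0$,
$$
\|v_1-v_0\|_1=\cB_0(v_1,\varphi)=-\cR(v_1,\varphi)\le C\omega^{\frac12}X .
$$
The function $v_0$ solves an equation with constant coefficients and vanishes on the flat face of $H'$. By the boundary $C^2$ estimate there is $a\in\R$ with
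$$
|a|\le CX,\qquad|v_0-a\ell|\le CX|x-\theta\nu|^2\quad\mbox{in }H'\cap B_{1/16}(\theta\nu).
$$
The last set contains $B_\tau\cap\{\ell>0\}$, and in it $w-(m+a)\ell\le h+(v_1-v_0)+(v_0-a\ell)$. Hence, with $C$ independent of $\tau$,
$$
\tau^{-n-1}\int_{B_\tau\cap\{\ell>0\}}\big(w-(m+a)\ell\big)_+\le C\big(\tau+\tau^{-n-1}\omega^{\frac12}\big)X+C\tau^{-n-1}e .
$$
We fix $\tau$, and then $r_0$, so that the coefficient of $X$ is at most $1/2$.

Put $m'=m+a$ in case (b), and $m'=\min\{m+a,0\}$ in case (a). In case (b) we have $\ell>0$ in $B_\tau^+$. In case (a) the function $(w-m'\ell)_+$ vanishes where $\ell\le0$, and vanishes identically if $m'=0$. So in both cases
$$
|m'-m|\le C(E+e),\qquad\tau^{-n-1}\int_{B_\tau^+}(w-m'\ell)_+\le\tfrac12E+Ce .
$$
Finally, $|\ell-\ell_\tau|\le2\sum_{\tau\le t\le1}\theta(0,t)$ in $B_\tau$, the sum being over dyadic $t$.\smallskip

\noindent{\it Step 4. Iteration.} Return to the original variables. Let $\omega_j$ be the sum of $\omega(\xi,t)$ over dyadic $t\in[r_{j+1},r_j]$, so that $\sum_j\omega_j\le2\sigma(r)$. Start from $m_0=m$ and repeat Steps 1--3; in case (a) the slopes stay nonpositive. With $E_j=E(r_j,m_j)$ we get
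$$
|m_{j+1}-m_j|\le C(E_j+e_j),\qquad E_{j+1}\le\tfrac12E_j+Ce_j,
$$
where $e_j=(|m_j|+|m_{j+1}|+k)\omega_j+\eta(\xi,r_j)$. Let $Y_J=\sum_{j<J}|m_{j+1}-m_j|+\sum_{j\le J}E_j$, which is finite. Summing the two inequalities, and using $|m_j|\le|m|+Y_J$ for $j\le J$, we obtain
$$
Y_J\le C\big(E_0+(|m|+Y_J+k)\sigma(r)+\Sigma(r)\big).
$$
For $r_0$ small the term with $Y_J$ on the right can be absorbed, and the lemma follows.
\end{proof}

We deduce a boundary growth lemma. Its case (b) is needed only for Theorem~\ref{kryl}.

\begin{lem}\label{growth}
Assume (H1)--(H3). Let $r\le r_0$ and $\cL u\ge f+\dv g$ in $B^+_{Mr}(\xi_0)$. Suppose $\tilde u:=u-m_*d\ge0$ in that set, where either
\begin{itemize}
\item[(a)] $m_*=0$; or
\item[(b)] we are in the flat case, $u\in H^1(B^+_{Mr}(\xi_0))$, $u=0$ on $B^0_{Mr}(\xi_0)$, and $m_*\in\R$.
\end{itemize}
Then, with $\Theta=(|m_*|+k)\,\sigma(4Mr)^{1/q}+k^{1-1/q}\,\Sigma(4Mr)^{1/q}$,
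$$
\frac1r\fint_{P(\xi_0,r)}\tilde u\le C\Big(\inf_{B^+_{r/2}(\xi_0)}\frac{\tilde u}d+\Theta\Big).
$$
\end{lem}

\begin{proof}
The function $\tilde u$ is a supersolution for the data
$$
\tilde f=f-m_*(b_n+cx_n),\qquad\tilde g=g+m_*(Ae_n+\beta x_n).
$$
By \eqref{small}, and since $\sigma\le1$ and $\Sigma\le k$, we can apply \eqref{chain} to $\tilde u$ with $K_0=C\Theta$. For $\delta\in(0,1/4)$ to be chosen, let $\mu=r^{-1}\inf_{T_\delta(\xi_0,r)}\tilde u$. Then
\begin{equation}\label{mu}
\frac1r\fint_{P(\xi_0,r)}\tilde u\le C_\delta(\mu+\Theta).
\end{equation}

Let $x\in B^+_{r/2}(\xi_0)$ and let $\xi$ be a nearest boundary point, so that $B_r(\xi)\subset B_{2r}(\xi_0)$. We apply Lemma~\ref{iter} at $\xi$, with $w=-u$ and $m=-m_*-\mu$. In $B_r^+(\xi)$ the function $(w-m\ell_r)_+=(\mu\ell_r-\tilde u)_+$ is at most $\mu r$. It vanishes outside the layer $\{d\le\delta r\}$, whose measure in $B_r^+(\xi)$ is at most $C\delta r^n$. Hence $E(r,m)\le C\delta\mu$, and
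$$
|m_j-m|+E(r_j,m_j)\le C(\delta+\sigma(r))\mu+C\Theta,
$$
with $C$ independent of $\delta$. In $B^+_{r_j}(\xi)$ we have $\tilde u\ge\mu\ell_{r_j}-|m_j-m|r_j-(w-m_j\ell_{r_j})_+$. If $\delta$ and $r_0$ are fixed small enough, it follows that for all $j$
$$
\frac1{r_j}\fint_{P(\xi,r_j)}\tilde u\ge\frac\mu4-|m_j-m|-CE(r_j,m_j)\ge\frac\mu8-C\Theta .
$$
Choose $j$ with $r_{j+1}<d(x)\le r_j$. The open set $T_\tau(\xi,r_j)$ contains $x$ and $P(\xi,r_j)$, and $d\le2r_j$ in it. By \eqref{chain}, $\mu\le C(\tilde u/d+\Theta)$ almost everywhere in this neighborhood of $x$. As $x$ was arbitrary, \eqref{mu} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
Fix $V\Subset V'\Subset U$ and a dyadic $r\in(r_0/2,r_0]$. Cover $\partial\Omega\cap\overline{V'}$ by finitely many balls $B_{r/2}(\xi_l)$ centered on this set. Let $S\Subset U^+$ be a nonempty open set which contains the rest of $V'^+$ and all the balls $P_l=P(\xi_l,r)$. Put
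$$
N=\int_Su+k .
$$
Since $U^+$ is connected, \eqref{whi} applied along chains of balls gives $N\le C(\inf_Su+k)$. By Lemma~\ref{growth}(a), for each $l$,
$$
\inf_Su\le\fint_{P_l}u\le C\Big(\inf_{B^+_{r/2}(\xi_l)}\frac ud+k\Big).
$$
Trivially $\inf_Su\le C\inf_S(u/d)$. The sets $S$ and $B^+_{r/2}(\xi_l)$ cover $V^+$, so
\begin{equation}\label{lower}
N\le C\Big(\inf_{V^+}\frac ud+k\Big).
\end{equation}

Next fix $l$. By \eqref{coer} we can apply Lemma~\ref{obst} with $\cO=B^+_{Mr}(\xi_l)$, $B=P_l$ and $F=f+\dv g$. We have
$$
\int_{P_l}\phi^*=\cB(\phi^*,\phi^*)\ge\tfrac\lambda2\|D\phi^*\|_2^2\ge c_0\|\chi_{P_l}\|^2_{H^{-1}(\cO)}\ge c_0 .
$$
Hypotheses (H1)--(H3) are unchanged when $\cL$ is replaced by $\cL^*$. So Lemma~\ref{growth}(a), with zero right-hand side, gives $\phi^*\ge c_0d$ in $B^+_{r/2}(\xi_l)$. For $t\ge N$ we deduce from \eqref{trunc} that
$$
t^2\,\big|\{u>td\}\cap B^+_{r/2}(\xi_l)\big|\le CtN .
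$$
For $t<N$ this inequality holds because $\Omega$ is bounded. In $S$ we have $\int_Su/d\le CN$. Altogether $\|u/d\|_{L^{1,\infty}(V'^+)}\le CN$, and \eqref{new} follows from Lemma~\ref{transfer} and \eqref{lower}.

The last assertion of 1) follows from the elementary inequality $\int_E|h|^\varepsilon\le(1-\varepsilon)^{-1}|E|^{1-\varepsilon}\|h\|^\varepsilon_{L^{1,\infty}(E)}$.
\end{proof}

For part 2) we flatten the boundary. Suppose that $\Omega$ is locally $\{x_n>\gamma(x')\}$, with $D\gamma$ of Dini mean oscillation, and put $\sigma_\gamma(r)=\int_0^r\varrho_{D\gamma}(t)\,dt/t$. The map $\Phi(x)=(x',x_n-\gamma(x'))$ is bi-Lipschitz and has unit Jacobian. With $J=D\Phi$, it changes $A,\beta,b,c,f,g$ into $JAJ^T,J\beta,Jb,c,f,Jg$, composed with $\Phi^{-1}$. We take a small half-ball as the new domain, and a smaller concentric ball as the new $U$.

Let us check that the hypotheses survive. The preimage of a boundary ball lies in a boundary ball of comparable radius, and the mean oscillation of a product of bounded functions is controlled by those of the factors. This takes care of $A$ and $g$. By the covering argument used for \eqref{small}, the new $\kappa$ at $\Phi(x)$ is at most $Cd(x)^{-n}$ times the integral of the old $\kappa$ over $\{y:|y-x|\le Cd(x),\ d(y)\ge d(x)/C\}$. By Fubini's theorem, its mean over a boundary ball is controlled by the mean of the old $\kappa$ over a comparable boundary ball. The same holds for $d\,[f]_{q/2}$. We thus arrive at the flat case, with $\sigma(r)$, $k$, $\Sigma(r)$ replaced by
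$$
C\sigma(Cr)+C\sigma_\gamma(Cr),\qquad Ck,\qquad C\Sigma(Cr)+Ck\,\sigma_\gamma(Cr).
$$

\begin{prop}\label{lip}
Assume (H1)--(H3), let $U^0$ be $C^{1,DMO}$, and let $V\Subset V'\Subset U$. If $w\in H^1(U^+)$, $\cL w\le f+\dv g$ in $U^+$ and $w=0$ on $U^0$, then
$$
\sup_{V^+}\frac wd\le C\Big(\int_{V'^+}w_++k\Big).
$$
\end{prop}

\begin{proof}
Away from $\partial\Omega$ this follows from \eqref{lmp}. Near $\partial\Omega\cap\overline V$ we may suppose that we are in the flat case. Fix a small dyadic $r$. Let $2d(x)\le r$, let $\xi$ be the projection of $x$ on the boundary, and apply Lemma~\ref{iter}(b) with $m=0$. If $r_{j+1}<2d(x)\le r_j$, then $W_x\subset B^+_{r_j}(\xi)$, and so
$$
\fint_{W_x}w_+\le C\big(|m_j|+E(r_j,m_j)\big)d(x)\le C\Big(\int_{V'^+}w_++k\Big)d(x).
$$
It remains to apply \eqref{lmp} in $B_{d(x)/8}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2)]
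Fix $V\Subset V'\Subset U$. Part 1), applied to $\cL^{(2)}$ and $V'$, gives
$$
\int_{V'^+}u\le C\|u\|_{L^{\frac n{n-1},\infty}(V'^+)}\le C\Big(\inf_{V^+}\frac ud+k^{(2)}\Big).
$$
Proposition~\ref{lip}, applied to $\cL^{(1)}$, then yields \eqref{full}.
\end{proof}

\subsection{Proof of Theorem \ref{char}}

In this subsection constants may depend on $\cL$ and $\Omega$, and ``supersolution'' means a nonnegative supersolution of the homogeneous equation in $\Omega$. Fix a ball $B\Subset\Omega$. Let $\phi,\phi^*\in H^1_0(\Omega)$ solve $\cL\phi=\chi_B$ and $\cL^*\phi^*=\chi_B$. They are nonzero supersolutions of $\cL$ and $\cL^*$ respectively. We shall prove the two equivalences
\begin{align}
\cL\mbox{ satisfies the BPP}\quad&\Longleftrightarrow\quad\int_Bu\le C\inf_\Omega\frac ud,\label{eq1}\\
\cL^*\mbox{ satisfies the BPP}\quad&\Longleftrightarrow\quad\Big\|\frac ud\Big\|_{L^{1,\infty}(\Omega)}\le C\int_Bu,\label{eq2}
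\end{align}
where each inequality is required for all supersolutions $u$ of $\cL$.

We first claim that every such $u$ satisfies $u\ge c_0\big(\int_Bu\big)\phi$. Let $\phi_j\in H^1_0(\cO_j)$ approximate $\phi$ as in the proof of Lemma~\ref{obst}. By \eqref{lmp} we have $\phi_j\le C$ in $B$, and by \eqref{whi} we have $\inf_Bu\ge c_0\int_Bu$. So for $a=c_0\int_Bu$, with a smaller $c_0$, the function $\psi=(a\phi_j-u)_+\in H^1_0(\cO_j)$ vanishes in $B$. Then $\cB(\psi,\psi)\le a\int_B\psi=0$. Hence $u\ge a\phi_j$, and the claim follows in the limit.

If $\cL$ satisfies the BPP, then $\phi\ge c_0d$, and the claim gives the inequality in \eqref{eq1}. Conversely, that inequality implies the BPP, since $\int_Bu>0$ for $u\not\equiv0$ by \eqref{whi}. The claim, applied to $\cL^*$, also shows that $\cL^*$ satisfies the BPP if and only if $\phi^*\ge c_0d$.

If $\phi^*\ge c_0d$, then Lemma~\ref{obst} with $\cO=\Omega$ and $F=0$ gives $t^2|\{u>td\}|\le Ct\int_Bu$. This is the inequality in \eqref{eq2}. Conversely, suppose that inequality holds. Given $y\in\Omega$, let $\rho=d(y)/8$ and $B'=B_\rho(y)$, and let $u\in H^1_0(\Omega)$ solve $\cL u=\rho^{-2}\chi_{B'}$. Then $u\ge0$, and with constants independent of $y$,
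$$
\rho^{-2}\int_{B'}u=\cB(u,u)\ge c_0\|\rho^{-2}\chi_{B'}\|^2_{H^{-1}(\Omega)}\ge c_0\rho^{n-2}.
$$
The last step is obtained by testing against a bump function in $B'$. By \eqref{whi}, $u\ge c_0$ in $B'$. Using \eqref{whi} also for $\phi^*$, we conclude that
$$
c_0\rho^{n-1}\le\Big\|\frac ud\Big\|_{L^{1,\infty}(\Omega)}\le C\int_Bu=C\cB(u,\phi^*)=C\rho^{-2}\int_{B'}\phi^*\le C\rho^{n-2}\inf_{B'}\phi^* .
$$
Thus $\phi^*\ge c_0d$ in $\Omega$, and \eqref{eq2} is proved.

Now (i) implies (ii) by \eqref{eq1} and \eqref{eq2}. If (ii) holds, then $\cL$ clearly satisfies the BPP. So does $\cL^*$, by \eqref{eq2}, because $\inf_\Omega(u/d)\le C\int_Bu$. Finally, (ii) and (iii) are equivalent by Lemma~\ref{transfer}.\hfill$\Box$

\subsection{Proof of Theorem \ref{kryl}}

Proposition~\ref{lip}, applied to $u$ and $-u$, gives $|u|\le Zd$ in a neighborhood of $\overline V$, with $Z=C(\|u\|_{L^1(U^+)}+k^{(1)}+k^{(2)})$. In a boundary chart, the ratio $(x_n-\gamma(x'))/d(x)$ tends to $(1+|D\gamma(\xi')|^2)^{1/2}$ as $x\to\xi\in\partial\Omega$, locally uniformly, because $\gamma\in C^1$. It is therefore enough to treat the flat case. There we use the classical decay of oscillation argument (see \cite{Kr,SiS}).

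Fix a boundary point $\xi$. Let $m_-(r)$ and $m_+(r)$ be the infimum and the supremum of $u/d$ in $B_r^+(\xi)$, and put $O(r)=m_+(r)-m_-(r)$. We apply Lemma~\ref{growth}(b) twice: to $u$ and $\cL^{(2)}$ with $m_*=m_-(Mr)$, and to $-u$ and $\cL^{(1)}$ with $m_*=-m_+(Mr)$. In both cases $|m_*|\le CZ$. So both error terms are bounded by a nondecreasing function $\Theta(r)$, independent of $\xi$, with $\Theta(0+)=0$.

The two functions $\tilde u$ add up to $O(Mr)\,d$, and $d\ge r/4$ in $P(\xi,r)$. Adding the two estimates, we get
$$
\tfrac14O(Mr)\le C\big(O(Mr)-O(r/2)+\Theta(r)\big),
$$
that is, $O(r/2)\le(1-c_0)\,O(Mr)+\Theta(r)$ for all dyadic $r\le r_0$. Iterating between the scales $\sqrt r$ and $r$ gives, for some $\alpha>0$ and all small $r$,
$$
O(r)\le C\big(Zr^\alpha+\Theta(\sqrt r)\big).
$$
Hence $m_-(r)$ and $m_+(r)$ have a common limit $G(\xi)$ as $r\to0$, and $|u/d-G(\xi)|\le O(r)$ in $B_r^+(\xi)$. This also gives $|G(\bar\xi)-G(\xi)|\le O(r)$ for boundary points $\bar\xi\in B_r(\xi)$, so $G$ is continuous.\hfill$\Box$

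\end{document}
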